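\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\fp{\mathfrak{p}}
\newcommand\tM{\widetilde{M}}
\newcommand\tW{\widetilde{W}}

\begin{document}

\title{Strong Approximation over Function Fields of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

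\subjclass[2020]{Primary 14G12, 14M22, Secondary 14M10}
\keywords{strong approximation, integral points, $\A^1$-curve, rationally connected variety, complete intersection}

\begin{abstract}
Consider a smooth affine complete intersection of type $(d_1,\dots,d_c)$ in $n\ge \sum d_i^2+2$ variables, smooth at infinity and not a quadric, over the function field of a curve in characteristic zero. We show that integral points with prescribed congruences move in rationally connected families defined over the constant field. As a consequence, strong approximation away from any place of good reduction holds over the function field of a fibred complex surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $U$ be a variety over the function field $K$ of a curve. Strong approximation asks for points of $U$ which are integral outside one place and satisfy finitely many given congruences. When the constant field is $\C$, problems of this kind are controlled by rational curves. A rationally connected projective variety has a $K$-point \cite{GHS}. It satisfies weak approximation at good places by \cite{HT06}, and at all places by the recent work of Wu \cite{Wu}, which builds on that of Du, Guo and Xie \cite{DGX}. For integral points, Chen and Zhu \cite{CZ} introduced $\A^1$-simple connectedness, and proved strong approximation for smooth affine complete intersections with smooth boundary and $\sum d_i^2\le n$. See \cite{CT} for homogeneous spaces, and \cite{Bou} for complements of subsets of codimension two.

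The inequality $\sum d_i^2\le n$ is, however, the Tsen--Lang bound for function fields of \emph{surfaces}. This is also the setting in which de Jong, He and Starr \cite{dJHS} used rational simple connectedness to produce rational points. One therefore expects the theorem of Chen and Zhu to persist when the constant field is itself the function field of a complex curve. Their proof needs a $K$-point on a space of conics, and over a surface the Tsen--Lang theorem provides one only if $n\ge\sum(2d_i^3+d_i)/3$. In this paper we obtain the quadratic range, at the cost of two variables.

\begin{thm}\label{thm:SA}
Let $\kappa$ be the function field of a complex curve, and let $K=\kappa(B)$ be the function field of a smooth, projective, geometrically connected curve over $\kappa$. Let $U\subset\A^n_K$ be the interior of a smooth complete intersection pair of type $(d_1,\dots,d_c)$, where
\begin{equation}\label{eq:range}
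d_i\ge 2,\qquad (d_1,\dots,d_c)\ne(2),\qquad \sum_{i=1}^c d_i^2+2\le n.
\end{equation}
Then $U$ satisfies strong approximation away from any place of $B$ at which the pair has good reduction.
\end{thm}

The terminology is explained in Sections \ref{ss:notation} and \ref{sec:SA}. No generality is assumed of the equations, and congruences may be imposed at places of bad reduction. In geometric terms, $K$ is the function field of a surface fibred over a curve. The theorem finds solutions with prescribed jets along finitely many horizontal curves, and with poles only on one further horizontal curve and on finitely many fibres.

Theorem \ref{thm:SA} follows from a statement about the moduli of integral points, which holds over any constant field of characteristic zero.

\begin{thm}\label{thm:moduli}
Let $K=\kappa(B)$ and $U$ be as above, with $\kappa$ any field of characteristic zero. Let $\fp$ be a place of good reduction, and $G\not\ni\fp$ a finite set of places containing those of bad reduction. For $v\in G$ let $\Omega_v\subset U(K_v)$ be open and nonempty. Then one can choose balls contained in the $\Omega_v$ with the following property. For all large $e$, the $\kappa$-scheme $M_e$ of points of $U$ which lie in these balls, are integral outside $G\cup\{\fp\}$, and have a pole of order at most $e$ at $\fp$, has a component which is geometrically irreducible and rationally connected.
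\end{thm}

Thus Theorem \ref{thm:SA} holds for every $\kappa$ of characteristic zero over which rationally connected varieties have dense rational points. Further examples are pseudo-algebraically closed fields and, by \cite{Wu}, function fields of real curves without real points. We record two consequences.

\begin{corollary}\label{cor:curves}
Let $\kappa$ be the function field of a complex curve, and let $U$ be the interior of a smooth complete intersection pair over $\kappa$ satisfying \eqref{eq:range}. Any morphism from a finite subscheme of $\A^1_\kappa$ to $U$ extends to $\A^1_\kappa$. In particular, any finite subset of $U(\kappa)$ lies on an $\A^1$-curve defined over $\kappa$.
\end{corollary}

\begin{corollary}\label{cor:WA}
Let $X\subset\PP^n$ be a smooth complete intersection satisfying \eqref{eq:range} over the function field of a complex surface. Then $X$ satisfies weak approximation at any finite set of divisorial valuations.
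\end{corollary}

The results fall short of a complete theory over surfaces in three ways. We do not control the poles along fibres, we need the omitted place to be good, and we do not treat $n=\sum d_i^2$ or $n=\sum d_i^2+1$.

The plan of finding points over a surface through a rationally connected space of sections is that of \cite{dJHS}, and the lines of Section \ref{ss:twisting} adapt the twisting surfaces of de Jong and Starr \cite{dJS}. The description of conics through two points is due to Chen and Zhu. The difficulty specific to integral points is that attaching a complete rational curve to a section creates new poles. We therefore carry out every degeneration at the one place where poles are allowed. We also need integral points on spaces of conics. These come from weak approximation, combined with Runge's method of moving poles.

Section \ref{sec:SA} deduces Theorem \ref{thm:SA} from Theorem \ref{thm:moduli}. Section \ref{sec:fibre} studies lines, conics and squares in a single fibre, and Section \ref{sec:complex} constructs integral points over complex curves. We analyze the schemes $M_e$ in Section \ref{sec:moduli}, and finish the proofs in Section \ref{sec:proof}.

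\subsection{Notations and terminologies}\label{ss:notation}
A system of equations is \emph{transversal} at a solution if its differential there is surjective. A \emph{smooth complete intersection pair} $(X,D)$ of type $(d_1,\dots,d_c)$ is given by polynomials $f=(f_1,\dots,f_c)$ in $n$ variables, of degrees $d_i$. We require that their homogenizations cut out $X\subset\PP^n$ transversally, and that their leading forms $F=(F_1,\dots,F_c)$ cut out $D\subset\PP^{n-1}$ transversally. Put
\[
U=X\setminus D=\{f=0\},\qquad Y=\{F=0\}\setminus\{0\}.
\]
The pair has \emph{good reduction} at a place $p$ if $f$ is integral there and reduces to a smooth complete intersection pair of the same type. We then write $U_p$ and $Y_p$ for the reductions. The coefficient of $s^k$ in $f_i(x+sy)$ is denoted by $f_i^{(k)}(x;y)$.

A variety is called rationally connected if a smooth projective model of it is. We use freely that a fibration with rationally connected base and general fibre has rationally connected total space \cite{GHS}. Condition \eqref{eq:range} is in force everywhere except in Section \ref{sec:complex}.

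\section{Strong Approximation}\label{sec:SA}

\subsection{The arithmetic formulation}
A place $v$ of $K=\kappa(B)$ is a closed point of $B$. Let $K_v$ be the completion, $\cO_v$ its ring of integers, and $t$ a uniformizer.

\begin{definition}
Strong approximation holds for $U\subset\A^n_K$ away from $\fp$ if, for every finite set of places $G\not\ni\fp$, the set $U(K)$ meets every nonempty product
\[
\prod_{v\in G}\Omega_v\times\prod_{v\notin G\cup\{\fp\}}\bigl(U(K_v)\cap\cO_v^n\bigr)
\]
with $\Omega_v\subset U(K_v)$ open.
\end{definition}

\subsection{The geometric formulation}
A \emph{ball} is a set $U(K_v)\cap(u_v+t^N\cO_v^n)$ with $u_v\in U(K_v)$. Fix one for each $v\in G$. Consider the vectors $x\in K^n$ which lie in $u_v+t^N\cO_v^n$ for $v\in G$, are integral outside $G\cup\{\fp\}$, and have a pole of order at most $e$ at $\fp$. They form a finite dimensional affine space over $\kappa$. The scheme $M_e$ is the closed subscheme defined by $f(x)=0$.

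\subsection{Proof of Theorem \ref{thm:SA}}
We may enlarge $G$ so that it contains the bad places. By Theorem \ref{thm:moduli}, some $M_e$ contains a geometrically irreducible, rationally connected variety $W$. A smooth projective model of $W$ has a dense set of $\kappa$-points by \cite{GHS,KMM}. Hence $W(\kappa)\neq\emptyset$, and any element of it is a point of $U(K)$ of the required kind. \qed

\section{Lines, conics and squares through general points}\label{sec:fibre}

In this section the ground field $k$ is algebraically closed of characteristic zero, and $V$ is either $U$ or $Y$. When $V=Y$ we read $F$ for $f$.

\subsection{Free curves}
Let $\gamma:\A^1\to V$ be a polynomial map of degree exactly $m\ge1$. It is a \emph{line} if $m=1$, and a \emph{conic} if $m=2$. The differential of $f$ gives an exact sequence on $\PP^1$
\[
0\to T_\gamma\to\cO(m)^n\to\bigoplus\cO(md_i)\to0 .
\]
We call $\gamma$ \emph{free} if $H^1(T_\gamma(-1))=0$, and \emph{very free} if $H^1(T_\gamma(-2))=0$. Thus a line is free, or a conic is very free, if and only if the map
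\begin{equation}\label{eq:free}
k^n\to\bigoplus_i k[s]_{\le m(d_i-1)},\qquad \beta\mapsto df(\gamma(s))\beta
\end{equation}
is surjective.

If an irreducible family of curves dominates $V$ through $\gamma\mapsto\gamma(0)$, then by generic smoothness its general member is free. So there is a dense open set $V^\circ\subset V$ such that all lines and conics meeting $V^\circ$ are free. This argument applies to any smooth complete intersection.

For $x\in U^\circ$, the directions of the lines through $x$ form a variety $L_x\subset\PP^{n-1}$. For $x\in Y^\circ$, their directions modulo $x$ form a variety $L_x\subset\PP^{n-2}$. In both cases $L_x$ is a smooth complete intersection, with equations of degrees $1,\dots,d_i$ for each $i$. By \eqref{eq:range} it is connected and Fano.

\subsection{Conics through two points}
For $x,x'\in V$, let $Q(x,x')\subset\A^n$ be the scheme of vectors $z$ such that $f$ vanishes on
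\begin{equation}\label{eq:conic}
\gamma(s)=(1-s)x+sx'+s(1-s)z .
\end{equation}
As equations we take the Taylor coefficients of $f_i(\gamma)$ of orders $1,\dots,d_i-1$ at $s=0$ and at $s=1$, together with the coefficient of $s^{2d_i}$. Up to sign, their leading forms in $z$ are $f_i^{(k)}(x;z)$, $f_i^{(k)}(x';z)$ and $F_i(z)$. The sum of their degrees is $\sum d_i^2$. For $V=U$, the next statement is an affine form of \cite[Theorem 1.3]{CZ}.

\begin{proposition}\label{prop:conics}
For general $(x,x')\in V\times V$, these equations define a smooth complete intersection pair.
\end{proposition}

\begin{proof}
Let $H\subset V^\circ\times V^\circ$ be the set of pairs such that $f$ does not vanish on $(1-s)x+sx'$. Over $H$, consider the projective family $\overline Q$ defined by the homogenized equations, and its section $\partial Q$ at infinity. An affine point of $\overline Q$ is a conic in $V$, since a curve \eqref{eq:conic} with $z=0$, or passing through the vertex of $Y$, would contradict the definition of $H$. This conic is free, so the equations of $\overline Q$ are transversal there.

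A point of $\partial Q$ consists of $[z]\in D$ and two free lines $x+sz$ and $x'+sz$. By \eqref{eq:free}, the equations of $\partial Q$ are transversal relative to $D$. Hence $\overline Q$ and $\partial Q$ are smooth of the expected dimensions, and generic smoothness applies.
\end{proof}

\begin{lemma}\label{lem:codim2}
Outside a subset of codimension at least two, every point of $U$ lies on a free line. Outside a subset of codimension at least two in $U\times U$, the scheme $Q(x,x')$ has a transversal point.
\end{lemma}

\begin{proof}
Both conditions are open. By the Lefschetz theorem, $\operatorname{Pic}X$ is generated by $D$. So the closure of a divisor of $U$ meets every line of $X$. The points at infinity of free lines are dense in $D$, so a general free line meets this divisor inside $U$. This proves the first statement.

The transversal points of $Q(x,x')$ are the curves \eqref{eq:conic} for which \eqref{eq:free} is surjective with $m=2$. This condition is invariant under affine changes of $s$. Suppose that there is no such point over an irreducible divisor $Z\subset U\times U$. If $Z$ is the pull-back of a divisor $\{h=0\}$ of one factor, then $h$ has no zero on any very free conic, and so is constant on it. These conics join general pairs, a contradiction.

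So $Z$ dominates both factors. The lines through a point of $U^\circ$ sweep out a subset of codimension $\sum(d_i-1)\ge2$, so $Z$ meets $H$. The smooth variety $\partial Q$ is proper over $H$ with connected fibres, hence irreducible. Its fibre over a general point of $Z$ therefore has the expected dimension. Restrict $\overline Q$ to a general complete intersection curve in $H$. The total space is smooth by Bertini's theorem, and it has a section by the Tsen--Lang theorem. Hence the fibre of $\overline Q$ over a general point of $Z$ has a transversal point. For dimension reasons, the transversal points do not all lie in $\partial Q$. This is again a contradiction.
\end{proof}

\subsection{Planes and squares}
Let $\Phi$ be the variety of \emph{frames}, that is, of pairs $(x,v)$ such that $x+\tau v$ is a free line in $Y$. It is smooth over $Y$ and irreducible. Put
\[
N(x,v)=\{\beta\in k^n: dF(x+\tau v)\beta=0 \text{ for all }\tau\}.
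\]
A \emph{plane} or a \emph{square} is a map of the form
\[
\psi(\sigma,\tau)=x+\sigma u+\tau v\qquad\text{or}\qquad \psi(\sigma,\tau)=x+\sigma u+\tau v+\sigma\tau w
\]
with $F(\psi)=0$. We call it \emph{free} if $\beta\mapsto dF(\psi)\beta$ maps $k^n$ onto the tuples of polynomials of degrees at most $d_i-1$. Here we use the total degree for a plane, and the degree in each variable for a square. Freeness says that the equations involving any one of the coefficient vectors are transversal in that vector. It implies that the edges are frames, and that the varieties of free planes and free squares are smooth over $\Phi$ through each edge. For a square, let $K_\psi\subset N(x,v)$ be the kernel of $\beta\mapsto dF(\psi)\beta$.

\begin{lemma}\label{lem:squares}
Let $(x,v)\in\Phi$ be general. Then $(x,v)$ is an edge of a free plane. For every proper subspace $I\subset N(x,v)$, it is an edge of a free square $\psi$ with $K_\psi\not\subset I$.
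\end{lemma}

\begin{proof}
Let $\Pi_v$ be the scheme of vectors $w$ such that $F$ vanishes on the span of $x,v,w$. It is the cone, with vertex $\langle x,v\rangle$, over the variety of lines in $L_x$ through the general point $[v]$. That variety is a smooth complete intersection of dimension $n-3-\sum d_i(d_i+1)/2\ge1$. So the points of $\Pi_v$ off the vertex give free planes. Moreover $\Pi_v$ is irreducible, and its span is cut out by its linear equations. This span is $N(x,v)$, so $\Pi_v\not\subset I$.

Take a general frame $(x,u)$, and let $P$ be the scheme of vectors $w$ which complete $x,u,v$ to a square. Its $\sum d_i^2$ equations are the coefficients of $\sigma^a\tau^b$ in $F_i(\psi)$ with $a,b\ge1$. They have degree $\min(a,b)$ in $w$, and their leading forms are the equations of $\Pi_u\cap\Pi_v$. This intersection is the cone, with vertex $\langle x\rangle$, over the scheme of points of $L_x$ joined by lines to both $[u]$ and $[v]$. That scheme is nonempty since $\sum d_i^2\le n-2$.

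As $L_x$ is not linear, $[u]$ and $[v]$ are not collinear in it. Both joining lines are free. So near any such point the variety of triples $(u,w,v)$ is cut out transversally, and is smooth over the variety of pairs $(w,v)$. It follows that for general $u$ the scheme $\Pi_u\cap\Pi_v$ is transversal off its vertex, and is not contained in $I$.

The homogenized equations of $P$ therefore define a complete intersection whose section at infinity is generically transversal. Hence $P$ is dense in it and is generically transversal. The transversal points of $P$ are free squares, with tangent spaces $K_\psi$. If all of these lay in $I$, each component of $P$ would lie in a translate of $I$. This would force $\Pi_u\cap\Pi_v\subset I$.
\end{proof}

\section{Integral points over a complex curve}\label{sec:complex}

Let $C$ be a smooth, projective, connected complex curve.

\subsection{Weak approximation}
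We use the following case of \cite[Theorem 1]{Wu}, obtained by viewing $C$ as a curve over $\mathbb R$.

\begin{thm}\label{thm:WA}
A smooth projective rationally connected variety over $\C(C)$ satisfies weak approximation at every finite set of places.
\end{thm}

\begin{lemma}\label{lem:comb}
Let $\cX\to C$ be smooth, surjective and quasi-projective, with projective and rationally connected generic fibre. Let $\cE$ be a vector bundle on $\cX$ which is ample on the very free rational curves in general fibres. Then for every $h$ there is a section $\sigma$ with $H^1(\sigma^*\cE(-\Delta))=0$ for all divisors $\Delta$ of degree at most $h$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:WA} gives a section. By the comb construction of \cite{KMM}, \cite[II.7]{Kollar}, we may assume that it is unobstructed. Attach many very free curves $R_i$ in general fibres, and smooth the comb with regular total space. On the comb, the twist of $\cE(-\Delta)$ by $\sum R_i$ has no $H^1$. This twist is trivial on nearby fibres, and semicontinuity applies.
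\end{proof}

\subsection{Moving the poles}

\begin{proposition}\label{prop:poles}
Let $(X,D)$ be a smooth complete intersection pair over $\C(C)$ of dimension at least two, with $d_i\ge 1$ and $\sum d_i<n$. Let $p$ be a place of good reduction, and $T\not\ni p$ a finite set containing the bad places. For $v\in T$ let $\Omega_v\subset U(\C(C)_v)$ be open and nonempty. Then for every large $j$ there is a point of $U$ over $\C(C)$ which lies in the $\Omega_v$, is integral outside $T\cup\{p\}$, and has a pole of order exactly $j$ at $p$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Every line of $X$ through a general point of $D$ is free in $X$, in the usual projective sense. Indeed, take an irreducible family of lines whose union contains a dense subset of $D$. Either it sweeps out $X$, or its general member is a free line of $D$. In both cases the general member is free in $X$. The lines through a general point of $D$ thus form a nonempty smooth variety of dimension $n-1-\sum d_i$. Those contained in $D$ form a subvariety of smaller dimension.

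Let $\cX\to C$ be the given model away from $T$. Over $v\in T$, take a smooth model with nonempty special fibre whose $\cO_v$-points lie in $\Omega_v$; it is obtained by repeatedly blowing up along a local section. Let $\cD$ be the closure of $D$. By Lemma \ref{lem:comb} there is a section $\sigma$ with $H^1(\sigma^*T_{\cX/C})=0$, with $\sigma(p)$ general, and avoiding any given subset of codimension two. So we may assume that at each pole of $\sigma$ its value is a general point of $\cD$.

Over an open subset of $C\setminus T$ containing $p$ and the poles, the lines through $\sigma$ form a smooth projective family of free lines. Cut it by general hyperplanes and shrink the open set. This gives a finite \'etale multisection, none of whose lines lies in $\cD$. Choose a disc $\{|t|<1\}$ in this open set, centred at $p$ and containing all the poles. Over the disc we obtain a holomorphic family of free lines through $\sigma$. We may write
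\[
\sigma=a+wb ,
\]
where $a,b$ are holomorphic vectors, $b$ has no zero, $a+sb$ is the chosen line, and $w$ is a meromorphic function.

\smallskip
\textbf{Step 2.} Choose $r_1<r_2<1$ with all poles in $\{|t|<r_1\}$. Put $C_1=C\setminus\{|t|<r_1\}$, $C_2=\{|t|\le r_2\}$, and $C_{12}=C_1\cap C_2$. On these sets we consider continuous maps which are holomorphic in the interior, with the uniform topology. The sections $x$ of $\cX\setminus\cD$ over $C_1$ near $\sigma$ form a Banach manifold. So do the families $(a',b')$ of parametrized free lines over $C_2$ near $(a,b)$. Both facts follow from the existence of fibred tubular neighbourhoods of sections over Stein manifolds \cite[Section 3.3]{For}.

Over $C_{12}$, choose a holomorphic family of linear maps $\pi:\C^n\to\C^{\dim U}$ which are coordinates on the fibres of $U$ near $\sigma$. Given functions $w',w_1,\dots,w_r$ on $C_{12}$, consider the equation
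\begin{equation}\label{eq:glue}
\pi\Bigl(x-a'-\bigl(w'+\textstyle\sum\lambda_iw_i\bigr)b'\Bigr)=0\quad\text{on }C_{12}
\end{equation}
in the unknowns $x,a',b'$ and $\lambda\in\C^r$. For $w'=w$ it has the solution $(\sigma,a,b,0)$.

We claim that the differential in the unknowns is surjective for suitable $w_i$. Since $H^1(\sigma^*T_{\cX/C})=0$, a vertical vector field along $\sigma$ over $C_{12}$ is a sum of fields over $C_1$ and $C_2$. The space of pointed free lines is smooth over $\cX$. So a field over $C_2$ has the form $\dot a+w\dot b+\dot wb$, where $(\dot a,\dot b)$ is a variation of the line, and $\dot w$ has poles of bounded order at the poles of $\sigma$. The holomorphic part of $\dot w$ can be absorbed in $\dot a$. It is thus enough to let the $w_i$ span the possible principal parts.

\smallskip
\textbf{Step 3.} By the implicit function theorem for maps with surjective differential, \eqref{eq:glue} still has a nearby solution after a small perturbation of $w,w_1,\dots,w_r$ on $C_{12}$. Replace these functions by Laurent polynomials in $t$. For $j$ larger than their pole orders, add a small nonzero multiple of $t^{-j}$ to the first. The two sides of \eqref{eq:glue} then glue to a holomorphic section of $\cX\setminus\cD$ over $C\setminus\{p\}$. Since $b'(0)\ne0$, it has a pole of order exactly $j$ at $p$. In particular it is algebraic.
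\end{proof}

\section{Moduli of integral points}\label{sec:moduli}

We keep the hypotheses of Theorem \ref{thm:moduli}. Each $\Omega_v$ is Zariski dense, so we can choose $u_v\in\Omega_v$ general. The data are then defined over a countable subfield of $\kappa$, and we may assume that $\kappa$ is a countable subfield of $\C$. Put $C=B_\C$, of genus $g$. From now on $G$ denotes the set of points of $C$ above the given places, and $S$ the set of points above $\fp$.

\subsection{The choice of balls}\label{ss:balls}
Let $v\in G$, so that $\cO_v=\C[[t]]$. A smooth Fano complete intersection over $\C((t))$ has a point \cite{Lang}, hence a dense set of points. By Section \ref{sec:fibre}, there are a free line $u_v+sy_v$ and a very free conic $u_v+sw_v+s^2z_v$ over $\C((t))$. After rescaling $s$, the vectors $y_v,w_v,z_v$ are integral. Write $f^+=(f_i^{(k)})_{1\le k\le d_i}$, and define lattices
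\[
\Lambda_v=df(u_v)(\cO_v^n),\qquad \Lambda_v^+=d_yf^+(u_v;y_v)(t^a\cO_v^n).
\]

\begin{lemma}\label{lem:balls}
Take $a$ large, and then $N$ large. The following hold for all $x\in u_v+t^N\cO_v^n$.
\begin{enumerate}
\item $f(x)\equiv df(u_v)(x-u_v)$ modulo $t^{N+a}\Lambda_v$, and $df(x)-df(u_v)$ maps $\cO_v^n$ into $t^a\Lambda_v$.
\item On $y_v+t^a\cO_v^n$, the map $f^+(x;\cdot)$ takes values in $\Lambda^+_v$ and has a zero. Its differential at each point maps $t^a\cO_v^n$ onto $\Lambda_v^+$.
\item If $f(x)=f(x')=0$ and $x'-x\in t^N(w_v+t^a\cO_v^n)$, then $Q(x,x')$ has a point in $t^N\cO_v^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two follow from Taylor's formula and Hensel's lemma. For (3), consider the quotient of $f(x+sw+s(s-\tau)z)$ on division by $s(s-\tau)$. It vanishes at $(x,w,\tau,z)=(u_v,w_v,0,z_v)$, and by \eqref{eq:free} its differential in $z$ is surjective there. So it has a zero $z\in\cO_v^n$ for all nearby $(x,w,\tau)$. Take $\tau=t^N$ and $w=(x'-x)/\tau$. The remainder vanishes because $f(x)=f(x')=0$. Now replace $s$ by $\tau s$.
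\end{proof}

We fix $a$ and $N$ which work for all $v\in G$, with $N$ so large that the balls lie in the $\Omega_v$.

For an effective divisor $E=\sum e_pp$ supported on $S$, let $A_E$ be the space of $x\in\C(C)^n$ which lie in $u_v+t^N\cO_v^n$ for $v\in G$, and whose poles outside $G$ are bounded by $E$. If nonempty, it is an affine space under $H^0(\cV_E)$, where $\cV_E=\cO(E-NG)^n$. Let $\cN_E$ be the vector bundle which equals $\bigoplus\cO(d_iE)$ outside $G$ and $t^N\Lambda_v$ at $v\in G$. Then $f$ is a polynomial map $A_E\to H^0(\cN_E)$, and we let $M_E$ be its zero scheme. Thus $M_{eS}$ is the base change of $M_e$ to $\C$.

Call $E$ \emph{large} if all $e_p>0$ and $H^1(\cV_E)=0$. If $E$ is large and $M_E\ne\emptyset$, then $H^1(\cN_E)=0$, because $df(x):\cV_E\to\cN_E$ is generically surjective.

A solution $x$ has \emph{type} $E$ if $E$ is exactly its polar divisor on $S$. In that case $df(x):\cV_E\to\cN_E$ is surjective, and we denote its kernel by $T_x$. If $e_p>0$, the leading coefficient of $x$ at $p$ is a point $\bar x_p\in Y_p$. By Lemma \ref{lem:balls}(1), the classes of $t^{-N}(x-u_v)$ modulo $t^a$ define a morphism
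\[
\operatorname{jet}:M_E\to J=\bigoplus_{v\in G}\ker\bigl(\cO_v^n/t^a\to\Lambda_v/t^a\Lambda_v\bigr).
\]
The vector space $J$ is identified with $H^0(T_x|_{aG})$, and the $w_v$ define an element $w\in J$.

\subsection{Dominant components}
Put $h=a|G|+1$. Fix a Galois stable set of points $q_1,\dots,q_l$ of $C\setminus(G\cup S)$, algebraic over $\kappa$, with $l\ge h+2g$. A solution $x$ is \emph{typical} if $(x(q_i))_i$ is a very general point of $\prod U_{q_i}$. For $E$ large, a component of $M_E$ is \emph{dominant} if it dominates $\prod U_{q_i}$. By Proposition \ref{prop:poles}, typical solutions exist. So there are dominant components for all sufficiently large $E$.

\begin{lemma}\label{lem:normal}
Let $x$ be typical. Then $H^1(T_x(-\Delta))=0$ for all effective $\Delta$ of degree at most $h$. If $E$ is large and $x\in M_E$, then $M_E$ is normal at $x$, and the points of type $E$ are dense near $x$.
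\end{lemma}

\begin{proof}
Take an irreducible family of solutions of a fixed type which dominates $\prod U_{q_i}$. At a general member $x$, the space $H^0(T_x)$ surjects onto $\bigoplus T_x|_{q_i}$. So $T_x(-q_2-\dots-q_l)$ is generically generated by its sections, which gives the vanishing. Hence, for each type, the locus where the vanishing fails does not dominate $\prod U_{q_i}$. This proves the first statement. Only finitely many types occur in $M_E$, so the vanishing holds on a neighbourhood of $x$ in $M_E$.

Put $\chi(E)=\chi(\cV_E)-\chi(\cN_E)$. By counting equations, every component of $M_E$ has dimension at least $\chi(E)$. Near $x$, the equations are transversal at the points of type $E$. The points of a smaller type $E'$ form a set of dimension at most
\[
\chi(E')=\chi(E)-\bigl(n-\textstyle\sum d_i\bigr)\deg(E-E')\le\chi(E)-2 .
\]
So near $x$ the scheme $M_E$ is a local complete intersection which is regular in codimension one.
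\end{proof}

Consequently, a dominant component $W\subset M_E$ lies in a unique component $W^{E'}$ of $M_{E'}$ for every $E'\ge E$, and $W^{E'}$ is dominant. Let $W^\circ\subset W$ be the open set of points of type $E$ which satisfy the vanishing in Lemma \ref{lem:normal}, and for which $\bar x_p\in Y_p^\circ$ for all $p\in S$. The vanishing shows that $W^\circ$ is nonempty, and that $\operatorname{jet}:W^\circ\to J$ is smooth. It also shows that on each fibre of this map, evaluation at any point of $C\setminus G$ is smooth. At a point of $S$, evaluation means taking the leading coefficient.

\subsection{Joining two solutions by a conic}
For dominant components $W,W'$ of $M_E$, put
\[
R(W,W')=\{(x,x')\in W^\circ\times W'^\circ:\operatorname{jet}(x')=\operatorname{jet}(x)+w\}.
\]
This scheme is nonempty, and smooth over each factor.

\begin{proposition}\label{prop:join}
Let $p\in S$ and let $j$ be sufficiently large. A general pair $(x,x')$ in any component of $R(W,W')$ is joined by a curve \eqref{eq:conic} in $M_{E+jp}$. One can take $z$ to have a pole of order exactly $e_p+j$ at $p$, with leading coefficient proportional to neither $\bar x_p$ nor $\bar x'_p$. In particular, $W^{E+jp}=W'^{E+jp}$.
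\end{proposition}

\begin{proof}
Consider $Q=Q(x,x')$ over $\C(C)$. At each point of $S$ the pair of leading coefficients is general. So by Proposition \ref{prop:conics} for the cone, $Q$ has good reduction at $p'\in S$ in the coordinate $t^{e_{p'}}z$. In particular $Q$ is the interior of a smooth complete intersection pair, whose degrees add up to $\sum d_i^2<n$.

Over $C\setminus(G\cup S)$, the section $(x,x')$ avoids the exceptional set of Lemma \ref{lem:codim2}. So $Q$ has integral points at all these places, by Hensel's lemma. At $v\in G$ it has a point in $t^N\cO_v^n$, by Lemma \ref{lem:balls}(3). Rescale $z$ by a rational function of order $e_p$ at $p$, and apply Proposition \ref{prop:poles}. For all large $j$ we get $z\in H^0(\cV_{E+jp})$ on $Q$, with the stated pole order.

The leading coefficient of $z$ is a point at infinity of $Q(\bar x_p,\bar x_p')$. It is not proportional to $\bar x_p$ or $\bar x'_p$, since the span of these two vectors does not lie in the cone. For fixed $j$, the existence of such a $z$ is a constructible condition on $(x,x')$. Applying the above to one very general pair in each component gives a uniform bound for $j$. The last statement follows from Lemma \ref{lem:normal}.
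\end{proof}

\subsection{Degeneration at a pole}\label{ss:degeneration}
The conics just found end on $W$, where $W^{E+jp}$ is singular. We now construct a smooth model in which their ends can be seen. Fix a dominant component $W\subset M_E$, a point $p\in S$, and $j\ge1$. Write $e=e_p$ and $\bar x$ for the coefficient of $t^{-e}$ in $x$, and let $F$ denote the equations of $Y_p$.

Choose $\varphi_i\in H^0(\cO(E+ip-NG))$ with leading term $t^{-e-i}$. For $\epsilon\in\A^j$, $x\in A_E$ and $b_1,\dots,b_j\in\C^n$, put
\begin{equation}\label{eq:expand}
\tilde x=x+\sum_{i=1}^j\epsilon_1^{\,i}\epsilon_2^{\,i-1}\cdots\epsilon_i\,\varphi_i\,b_i .
\end{equation}
Extend a basis of $H^0(\cN_E)$ to one of $H^0(\cN_{E+jp})$ by elements $\theta_{rk}$, for $1\le r\le c$ and $1\le k\le d_rj$. We require the $r$-th entry of $\theta_{rk}$ to have leading term $t^{-d_re-k}$ at $p$, and its other entries to obey the bounds for $\cN_E$.

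A monomial of $f_r(\tilde x)$ involves at most $d_r$ factors $b_i$, and contributes to the coefficient of $\theta_{rk}$ only if their indices add up to at least $k$. So this coefficient is divisible by
\[
\prod_{m=1}^j\epsilon_m^{\max(0,\;k-(m-1)d_r)} .
\]
Let $\tM_j\to\A^j$ be defined by these quotients and by the remaining coefficients of $f(\tilde x)$. Put $b_0=\bar x$. The following properties are read off from the monomials for which the above exponents are attained.
\begin{enumerate}
\item[(a)] The part of $\tM_j$ with $\epsilon_1\ne0$ is the product of $\Gm$ with the scheme $\tM_{j-1}$ for the divisor $E+p$. In particular, the part over $\Gm^j$ is $\Gm^j\times M_{E+jp}$.
\item[(b)] Over $\epsilon_2=\dots=\epsilon_j=0$, the equations say that $(\epsilon_1,x,b_1)\in\tM_1$, and that the coefficients of positive powers of $\sigma$ in $F(b_{m-1}+\sigma b_m)$ vanish for $2\le m\le j$.
\item[(c)] Over $\epsilon=(0,1,\dots,1)$, they say that $x\in M_E$, and that the coefficients of positive powers of $\sigma$ in $F(b_0+b_1\sigma+\dots+b_j\sigma^j)$ vanish.
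\item[(d)] Over $\epsilon_1=0$, they hold whenever $x\in M_E$ and $F$ vanishes on the span of $b_0,\dots,b_j$.
\end{enumerate}

Let $\Sigma_j$ be the set of points over $\epsilon=0$ such that $x\in W^\circ$, all $b_i$ lie in $Y_p^\circ$, and consecutive $b_i$ are linearly independent. It parametrizes chains of $j$ free lines starting at $\bar x$. The map $\Sigma_j\to W^\circ$ is smooth, with irreducible and rationally connected fibres. By (b), and (c) for $j=1$, the equations of $\tM_j$ are transversal relative to $\A^j$ along $\Sigma_j$. Let $\tW_j$ be the connected component of the relatively transversal locus which contains $\Sigma_j$. Since $\tilde x\to x$ as $\epsilon\to0$, Lemma \ref{lem:normal} shows that $\tW_j$ is birational to $\A^j\times W^{E+jp}$.

Two points of a smooth variety are \emph{linked} if a chain of rational curves joins them in a fixed smooth projective compactification. The image of a smooth irreducible rationally connected variety consists of linked points.

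\begin{lemma}\label{lem:lift}
Let $x(s)$ be a polynomial curve in $M_{E+jp}$ with $x(0)=x\in W^\circ$. Suppose that its derivative at $0$ has a pole of order $e+j$ at $p$, with leading coefficient $v\notin\C\bar x$. Let $s\ne0$ be such that $M_{E+jp}$ is transversal at $x(s)$; this holds for general $s$. Then $\Gm^j\times\{x(s)\}$ lies in $\tW_j$, and is linked to the fibre of $\Sigma_j$ over $x$.
\end{lemma}

\begin{proof}
Put $s=\eta^j$ and $\epsilon=(\eta,1,\dots,1)$. By \eqref{eq:expand} the curve lifts to $\tM_j$, and at $\eta=0$ it passes through the point $\xi$ with $b=(0,\dots,0,v)$. By (c), $\bar x+\sigma v$ is a line in $Y_p$. It is free since $\bar x\in Y_p^\circ$. The differential in $b$ of the equations (c) at $\xi$ is
\[
(\beta_i)\mapsto\sum_{i=1}^j\sigma^i\,dF(\bar x+\sigma^jv)\beta_i .
\]
Separating the exponents modulo $j$ and using \eqref{eq:free}, we see that it is surjective.

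By (d), the points with $\epsilon_1=0$, with the given $x$, and with all $b_i\in\langle\bar x,v\rangle$, form an affine space in $\tM_j$. It contains $\xi$ and meets $\Sigma_j$. So $\xi$ lies in $\tW_j$ and is linked to the fibre of $\Sigma_j$ over $x$. The lemma follows.
\end{proof}

Let $\tW_j\dashrightarrow Z_j$ be the maximal rationally connected fibration. Its very general fibres are smooth, irreducible and rationally connected, and each is a full class of linked points \cite[IV.5]{Kollar}. The base $Z_j$ is not uniruled \cite{GHS}. We say that $\Sigma_j$ is \emph{horizontal} if it meets the very general fibres.

\subsection{Lines which lower a pole}\label{ss:twisting}

\begin{proposition}\label{prop:twist}
Let $W\subset M_{E_0}$ be a dominant component. For all sufficiently large $E$ and all $p\in S$, the variety $\Sigma_1$ attached to $W^E$ and $p$ is horizontal.
\end{proposition}

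\begin{proof}
We join a general solution $x$ by a line to a solution $x'$ with much larger poles. We then raise the poles of $x$ faster than those of $x'$.

\smallskip
\textbf{Step 1.} Let $x\in W^\circ$ be general. By Lemma \ref{lem:codim2}, its value at each point outside $G\cup S$ lies on a free line. Define a smooth model $\cL\to C$ of $L_x$ as follows. Outside $G\cup S$, take the directions of the free lines through $x$. At $p\in S$, take the directions of the free lines in $Y_p$ through $\bar x_p$. At $v\in G$, take a model whose $\cO_v$-points are represented by vectors in $y_v+t^a\cO_v^n$. By Lemma \ref{lem:balls}(2), we can take $\cL\to C$ surjective.

Extend $\cO(1)$ to $\cL$, and let $0\to\cO\to\cE\to T_{\cL/C}\to0$ be its Atiyah extension. The bundle $\cE$ governs the variations of a direction vector. On a very free rational curve in a fibre the extension does not split, since $\cO(1)$ has nonzero degree. Hence $\cE$ is ample on such a curve. Apply Lemma \ref{lem:comb} to $\cE\oplus\cO(1)$, with a large degree bound. Represent the resulting section by a vector $y\in\C(C)^n$ which is regular outside $S$, nonzero at the $q_i$, divisible by $t^N$ on $G$, and has a pole of larger order than $x$ at each point of $S$. For $v\notin S$ write $y=h_vy'$, where $h_v\in\cO_v$, and $y'$ is primitive if $v\notin G$ and lies in $y_v+t^a\cO_v^n$ if $v\in G$. The $h_v$ are fixed from now on.

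A \emph{pair of type $(E,E')$} consists of $x\in A_E$ and $x'\in A_{E'}$ such that $x'-x$ lies in $h_v\cO_v^n$ for $v\notin G\cup S$, and in $h_v(y_v+t^a\cO_v^n)$ for $v\in G$. On such pairs we impose the equation $f((1-s)x+sx')=0$. Its left side is a section of the vector bundle of tuples of polynomials $\rho_i(s)$, of degrees at most $d_i$, which satisfy the following conditions.
\begin{itemize}
\item $\rho(0)$ lies in $\cN_E$.
\item At $v\notin S$, the nonconstant coefficients of $\rho(s/h_v)$ are integral if $v\notin G$, and form a vector in $\Lambda_v^+$ if $v\in G$.
\item On $S$, the coefficient of $(1-s)^{d_i-k}s^k$ in $\rho_i$ has poles bounded by $(d_i-k)E+kE'$.
\end{itemize}
The sections with $\rho(0)=0$ are the \emph{relative equations}. Call a solution $(x,x')$ \emph{good} if:
\begin{enumerate}
\item[(i)] $x\in (W^E)^\circ$, and $x'$ has type $E'$;
\item[(ii)] the differential in $x'$ maps onto the relative equations;
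\item[(iii)] the component of the scheme of solutions through $(x,x')$ dominates $\prod U_{q_i}$ through the values of $x'$, and for each $p\in S$ dominates the frames of $Y_p$ through $(\bar x_p,\bar x_p')$.
\end{enumerate}
By (ii), the scheme of solutions is smooth over $W^E$ at a good pair. We always replace a good pair by a very general one in its component.

The pair $(x,x+y)$ is good. Indeed, the differential in $x'$ is a surjection of vector bundles. Its kernel agrees with the pull-back of $\cE$ up to a modification on $G$ of bounded size, so Lemma \ref{lem:comb} gives (ii) and (iii). That lemma also shows that the bundle of variations of $x'$, and hence the bundle of relative equations, has no $H^1$. This remains true as $E'$ grows.

\smallskip
\textbf{Step 2.} Let $(x,x')$ be good, and fix $p\in S$, with frame $(\bar x,\bar x')$. Consider the tangent vectors to the scheme of solutions along which $x$ is fixed. Let $I\subset N(\bar x,\bar x')$ be the space of the variations of $\bar x'$ which they induce.

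We repeat the construction of Section \ref{ss:degeneration} with $j=1$. Add to the pair $\epsilon$ times an element, depending linearly on $(u,w')\in\C^{2n}$, which raises both pole orders at $p$ by one and has leading coefficients $u$ and $w'$. Then divide by $\epsilon^k$ each equation whose pole order exceeds the old bound by $k$. For $\epsilon\neq0$ we get the solutions of type $(E+p,E'+p)$. At $\epsilon=0$ we get the old equations, together with those saying that
\[
\psi=\bar x+\sigma u+\tau\bar x'+\sigma\tau w'
\]
is a square. Raising only the pole of $x$ gives in the same way a degeneration of the solutions of type $(E+p,E')$. Its new equations say that $\bar x+\sigma u+\tau\bar x'$ is a plane. In both cases the new relative equations are the coefficients of the monomials divisible by $\sigma\tau$.

Suppose that $\psi$ is a free square. The new relative equations are transversal in $w'$, so the system is smooth over $\tW_1$ at this point. The point therefore deforms to pairs of type $(E+p,E'+p)$ satisfying (i) and (ii). They satisfy (iii), because free squares are smooth over both frames $(\bar x,\bar x')$ and $(u,w')$.

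We compute the new space $I$ at $\epsilon=0$. Its elements are the $\beta'$ for which some $\beta\in I$ satisfies $dF(\psi)(\beta+\sigma\beta')=0$. By freeness, the pairs $(\beta,\beta')$ form a space of dimension $\dim I+\dim K_\psi$. Those with $\beta'=0$ form $I\cap K_\psi$. So the new space has dimension $\dim(I+K_\psi)$, and at least this dimension for general $\epsilon$. By Lemma \ref{lem:squares}, after finitely many such moves we have $I=N(\bar x,\bar x')$.

Now take a free plane with edge $(\bar x,\bar x')$. By freeness, the variations of $\bar x'$ in $N(\bar x,\bar x')=I$ map onto the new relative equations. As before, the point deforms to good pairs, this time of type $(E+p,E')$.

\smallskip
\textbf{Step 3.} Squares preserve $E'-E$, and planes lower it by $p$. It is initially positive at every point of $S$. So for a given $p$ we reach a good pair of type $(E_1,E_1-p)$.

Here $x'$ is typical, and lies in $W'^\circ$ for a dominant component $W'$ of $M_{E_1-p}$. The line $(1-s)x'+sx$ lies in $M_{E_1}$, so $W'^{E_1}=W^{E_1}$ by Lemma \ref{lem:normal}. Adding squares, we obtain for every $E\ge E_1$ a good pair of type $(E+p,E)$. In each move the new $x'$ tends to the old one as $\epsilon\to0$, so now $x'\in(W^E)^\circ$. The point $x$ is very general in $W^{E+p}$, and $\bar x_p\notin\C\bar x'_p$. Lemma \ref{lem:lift}, applied to the line from $x'$ to $x$, links a very general point of $\tW_1$ to $\Sigma_1$.
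\end{proof}

\begin{corollary}\label{cor:horizontal}
For all sufficiently large $E$, all $p\in S$ and all $j\ge1$, the variety $\Sigma_j$ attached to $W^E$ and $p$ is horizontal.
\end{corollary}

\begin{proof}
We use induction on $j$, for all large $E$ at once. Let $V$ be the variety of points of $\tW_1$ together with a chain of lines $b_1,\dots,b_j$ with vertices in $Y_p^\circ$. It is smooth over an open subset of $\tW_1$, with irreducible and rationally connected fibres. By (b) it is a subvariety of $\tW_j$, and it contains $\Sigma_j$. By (a) and the induction hypothesis for $E+p$, a very general point $\xi\in V$ lies in a very general fibre of $\tW_j\dashrightarrow Z_j$.

The image of $\xi$ in $\tW_1$ lies in a very general fibre $\Gamma$ of $\tW_1\dashrightarrow Z_1$. By Proposition \ref{prop:twist}, $\Gamma$ meets $\Sigma_1$. The preimage of $\Gamma$ in $V$ is smooth, irreducible and rationally connected. It contains $\xi$ and meets $\Sigma_j$. So $\xi$ is linked to a point of $\Sigma_j$.
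\end{proof}

\section{Proof of Theorem \ref{thm:moduli} and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Choose $e_0$ such that $M_{e_0S}$ has dominant components. The Galois group of $\kappa$ permutes them. By Proposition \ref{prop:join}, for all sufficiently large $E$ they lie in a single component $W_E$ of $M_E$. Hence $W_{eS}$ is Galois stable for large $e$, and descends to a geometrically irreducible component of $M_e$. It remains to show that $W_E$ is rationally connected for all sufficiently large $E$.

Fix $E$ as in Corollary \ref{cor:horizontal}, and put $W=W_E$. Fix $p\in S$, and take $j$ as in Proposition \ref{prop:join} for $R(W,W)$. The variety $\Sigma_j$ is horizontal, and each fibre of $\Sigma_j\to W^\circ$ consists of linked points. We thus get a dominant rational map
\[
\phi:W\dashrightarrow Z_j .
\]

Let $(x,x')$ be very general in a component of $R(W,W)$. Then $x$ and $x'$ are each very general in $W$. Apply Lemma \ref{lem:lift} at both ends of the conic of Proposition \ref{prop:join}. It links the fibres of $\Sigma_j$ over $x$ and $x'$, so $\phi(x)=\phi(x')$. Since this holds on every component of $R(W,W)$, the map $\phi$ takes a single value on the whole of a general fibre of $\operatorname{jet}:W^\circ\to J$. So $\phi$ factors through the vector space $J$, and $Z_j$ is unirational. As $Z_j$ is not uniruled, it is a point. Therefore $W_{E+jp}$ is rationally connected.

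Finally, suppose that $E'\ge E$ and that $W_{E'}$ is rationally connected. For any $p'\in S$, the corresponding $\Sigma_1$ is rationally connected and horizontal. So $W_{E'+p'}$ is rationally connected. The same then holds for every divisor which is at least $E+jp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Regard $U$ as a variety over $\kappa(t)$. It has good reduction everywhere. Since $U$ is smooth, the given morphism defines nonempty open subsets of $U(\cO_v)$ at the points $v$ of the finite subscheme. Apply Theorem \ref{thm:SA} away from $\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WA}]
Let $K$ be the function field. By the approximation theorem for valuations, there is $s\in K$ which is a unit with transcendental residue at each of the given valuations. Let $\kappa$ be the algebraic closure of $\C(s)$ in $K$. Then $K=\kappa(B)$, and the valuations are places of $B$. A general hyperplane section $D$ makes $(X,D)$ a smooth complete intersection pair, and $U(K_v)$ is dense in $X(K_v)$. Apply Theorem \ref{thm:SA} away from a further place of good reduction. At the remaining places local points exist, because $X(K)\ne\emptyset$ by the Tsen--Lang theorem.
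\end{proof}

\end{document}
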